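\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=red,urlcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title[A short proof for stochastic fractional diffusion equations]{Stochastic fractional diffusion equations with spatially rough noise: a short proof of existence and moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15, Secondary 60H07, 60G22, 26A33}
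\keywords{Stochastic fractional diffusion equation, rough noise, Wiener chaos, scaling, moment bounds}

\begin{abstract}
We give a short proof of the theorem of Guo, Song and Song on existence, uniqueness and moment bounds for the Skorohod solution of
\[
\Big(\partial^{\beta}+\frac{\nu}{2}(-\Delta)^{\alpha/2}\Big)u=\lambda\, I_{0+}^{\gamma}\big[u\dot W\big],\qquad t>0,\ x\in\R,
\]
where the Gaussian noise has Hurst parameters $H_0\in[1/2,1)$ in time and $H\in(0,1/2)$ in space. A scaling identity turns two crude exponential estimates into matching bounds for each Wiener chaos. All parameters are treated together, and no sign condition on the fundamental solution or on its Fourier transform is needed. As a result, the lower moment bound holds under the existence condition alone.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $\alpha,\nu>0$, $\beta\in(0,2]$, $\gamma\ge0$ and $\lambda\neq0$, and consider the equation
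\begin{equation}\label{e:fde}
\begin{cases}
\Big(\partial^{\beta}+\dfrac{\nu}{2}(-\Delta)^{\alpha/2}\Big)u(t,x)=\lambda\, I_{0+}^{\gamma}\big[u(t,x)\dot W(t,x)\big], & t>0,\ x\in\R,\\[4pt]
u(0,\cdot)=\mu_0,\quad\text{and also}\quad \partial_tu(0,\cdot)=\mu_1\ \text{ if }\beta>1,
\end{cases}
\end{equation}
with constants $\mu_0>0$ and $\mu_1\ge0$. Here $I_{0+}^\gamma$ is convolution in time with $t^{\gamma-1}/\Gamma(\gamma)$ (the identity if $\gamma=0$), and $\partial^\beta=I_{0+}^{\lceil\beta\rceil-\beta}\partial_t^{\lceil\beta\rceil}$ is the Caputo derivative. The noise is centered Gaussian, with
\[
\E\big[\dot W(t,x)\dot W(s,y)\big]=\Lambda_{H_0}(t-s)\Lambda_H(x-y),\qquad H_0\in[\tfrac12,1),\quad H\in(0,\tfrac12),
\]
where $\Lambda_H$ is the distribution $\frac12(|x|^{2H})''$.

Guo, Song and Song \cite[Theorem 3.2]{GSS} gave a condition under which \eqref{e:fde} has a unique Skorohod solution, an upper bound for its moments, and a lower bound when $\beta\le1$ or $(\beta,\gamma)=(2,0)$. Our purpose is to give a simpler proof of this theorem. We first recall the related work.

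Equation \eqref{e:fde} with noise that is not rough was studied in \cite{CHHH,CHN,CGS,HW}. The Wiener chaos approach to fractional noise was developed by Hu and Nualart \cite{HN}. For spatially rough noise it was applied to the heat equation by Hu {\em et al.} \cite{HHLNT} and X.~Chen \cite{Chen}, and to wave equations by Balan {\em et al.} \cite{BJQ} and Song {\em et al.} \cite{SSX}. The proof in \cite{GSS} builds on \cite{BJQ,SSX}, and we know of no other proof in that generality.

For time-independent noise, exact moment asymptotics were found by Balan {\em et al.} \cite{BCC} and by L.~Chen and Eisenberg \cite{CE}, when the covariance and the fundamental solution are nonnegative. For the classical wave equation on $\R$, they were recently obtained by Balan {\em et al.} \cite{BCW} for space-time Riesz covariances, and by Wang {\em et al.} \cite{WXZ} for time-independent rough noise. These results are more precise than ours, but they do not cover the present noise.

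We now comment on the proof. The norm of the $n$th chaos is homogeneous in the time horizon $T$, so its decay in $n$ can be read off from estimates that are accurate only up to a factor $C^ne^{CT}$. Such estimates are easy. From above, the inequality $|\eta-\eta'|\le(1+|\eta|)(1+|\eta'|)$ reduces the chaos to the $n$th power of a single integral, and we take $T=n$. From below, we bound the norm by a \emph{linear} functional of the chaos kernel. Its Laplace transform in $T$ is explicit and positive, even when the kernel oscillates. This replaces the positivity arguments of \cite{GSS}, and removes the restriction on $(\beta,\gamma)$ that came with them. See Remarks \ref{r:compare} and \ref{r:sym} for a comparison.

Several ingredients are borrowed. The chaos expansion, hypercontractivity and the Hardy--Littlewood inequality play the same role as in \cite{GSS}. Laplace transforms of chaos kernels, often combined with scaling, appear in \cite{Chen,SSX,BCC,CE,GSS,WXZ}, and a Laplace parameter of order $n$, which corresponds to our $T=n$, is used in \cite{CDST}. Lower bounds by pairing with a tensor power or a Wick exponential appear in \cite{BCC,CE,BCW,WXZ}. Our contribution is to combine these devices so that only crude estimates are left to prove.

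Section \ref{s:pre} lists the standard facts that we use, and Section \ref{s:main} contains the theorem and its proof. Appendix \ref{s:app} proves the only lemma, which concerns the noise alone.

\medskip
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The letters $c,C$ denote positive constants that may change from line to line and depend only on $\alpha,\beta,\gamma,\nu,H_0,H$. We often use
\begin{equation}\label{e:elem}
(y/n)^n\le y^n/n!\le e^y,\qquad y\ge0,\ n\ge1.
\end{equation}

\section{Preliminaries}\label{s:pre}

\subsection{Malliavin calculus}

Let $\cF\varphi(s,\xi)=\int e^{-i\xi x}\varphi(s,x)\ud x$, and let $\widehat\varphi(\tau,\xi)$ be the Fourier transform in both variables. Put $\mu(\ud\xi)=c_H|\xi|^{1-2H}\ud\xi$, where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. The noise is an isonormal Gaussian process $W$ over the completion $\cH$ of $C_c^\infty(\R_+\times\R)$ for the norm
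\begin{equation}\label{e:H}
\begin{split}
\|\varphi\|_\cH^2&=\int_{\R_+^2}\int_\R\cF\varphi(s,\xi)\overline{\cF\varphi(r,\xi)}\,\Lambda_{H_0}(s-r)\,\mu(\ud\xi)\,\ud s\,\ud r\\
&=c_{H_0}\int_{\R^2}|\widehat\varphi(\tau,\xi)|^2\,|\tau|^{1-2H_0}\,\mu(\ud\xi)\,\ud\tau .
\end{split}
\end{equation}
Let $I_n$ be the $n$th multiple Wiener integral, $\tilde f$ the symmetrization of $f\in\cH^{\otimes n}$, and $\delta$ the Skorohod integral. We use three facts from \cite[Sections 1.1, 1.3, 1.4]{Nualart}.
\begin{enumerate}
\item[(M1)] Every square integrable functional of $W$ is an orthogonal sum of multiple integrals, and $\|I_n(f)\|_2^2=n!\,\|\tilde f\|_{\cH^{\otimes n}}^2$.
\item[(M2)] $\|I_n(f)\|_p\le(p-1)^{n/2}\|I_n(f)\|_2$ for $p\ge2$.
\item[(M3)] Write $U\in L^2(\Omega;\cH)$ as $\sum_{n\ge1}I_{n-1}(f_n)$, where $f_n\in\cH^{\otimes n}$ and $I_{n-1}$ acts on the first $n-1$ variables. Then $U$ is Skorohod integrable if and only if $\sum_{n\ge1}I_n(f_n)$ converges in $L^2(\Omega)$, in which case the sum is $\delta(U)$.
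\end{enumerate}
For a kernel $f$ in $n$ space-time variables, we write $\bs=(s_1,\dots,s_n)$, $\bxi=(\xi_1,\dots,\xi_n)$ and
\[
[f]:=\bigg(\int_{\R_+^n}\Big(\int_{\R^n}|\cF f(\bs,\bxi)|^2\mu^{\otimes n}(\ud\bxi)\Big)^{\frac1{2H_0}}\ud\bs\bigg)^{H_0}.
\]
We also set $\Delta_n(T)=\{\bs:0<s_1<\dots<s_n<T\}$.

\subsection{Mittag-Leffler function}

Let $E_{a,b}(z)=\sum_{k\ge0}z^k/\Gamma(ak+b)$ and
\begin{equation}\label{e:G}
G(r,\eta):=r^{\beta+\gamma-1}E_{\beta,\beta+\gamma}\big(-\tfrac\nu2r^\beta|\eta|^\alpha\big),\qquad r>0,\ \eta\in\R.
\end{equation}
Put $m=2$ if $\beta<2$ and $m=\min(1+\gamma,2)$ if $\beta=2$. The classical expansions \cite[(1.8.28), (1.8.31)]{KST} give $E_{\beta,\beta+\gamma}(-y)=O(y^{-m/2})$ as $y\to+\infty$. Hence
\begin{equation}\label{e:decay}
G(r,\eta)^2\le Cr^{2\beta+2\gamma-2}\big(1+r^{\beta/\alpha}|\eta|\big)^{-m\alpha}.
\end{equation}
We also need the Laplace transform
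\begin{equation}\label{e:laplace}
\int_0^\infty e^{-zr}G(r,\eta)\,\ud r=\frac{z^{-\gamma}}{z^\beta+\frac\nu2|\eta|^\alpha},\qquad z>0.
\end{equation}
It is obtained by termwise integration for large $z$, and extends to all $z>0$ because both sides are analytic there, the left one by \eqref{e:decay}. The right side decreases in $z$, so
\begin{equation}\label{e:deriv}
\int_0^\infty re^{-r}G(r,\eta)\,\ud r\ge0.
\end{equation}

\section{Existence, uniqueness and moment bounds}\label{s:main}

The fundamental solution $Y$ of \eqref{e:fde} is given by $\cF Y=G$. The solution without noise is $J_0(t)=\mu_0+\mu_1t$, where we set $\mu_1=0$ if $\beta\le1$. We use the notion of solution of \cite[Definition 3.1]{GSS}.

\begin{definition}\label{d:sol}
A \emph{mild Skorohod solution} of \eqref{e:fde} is a random field $u$, adapted to the filtration of $W$, such that for all $t\ge0$ and $x\in\R$ we have $u(t,x)\in L^2(\Omega)$ and
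\begin{equation}\label{e:mild}
u(t,x)=J_0(t)+\delta\big(\lambda\one_{(0,t)}Y(t-\cdot,x-\cdot)\,u\big).
\end{equation}
\end{definition}

Iterating \eqref{e:mild} suggests $u=\sum_{n\ge0}u_n$, where $u_0=J_0(t)$, $u_n=I_n(f_n(\cdot,t,x))$ and
\begin{equation}\label{e:fn}
f_n(\bs,\mathbf x,t,x)=\lambda^nJ_0(s_1)\prod_{j=1}^nY(s_{j+1}-s_j,x_{j+1}-x_j)\,\one_{\Delta_n(t)}(\bs),
\end{equation}
with $(s_{n+1},x_{n+1})=(t,x)$. Define
\[
\theta:=\frac1{2H_0}\Big(2\beta+2\gamma-2-\frac{\beta(2-2H)}\alpha\Big),\qquad \kappa:=2H_0\theta+1,\qquad \rho:=H_0(\theta+1).
\]

\begin{theorem}\label{t:main}
Let $H_0\in[\frac12,1)$ and $H\in(0,\frac12)$, and assume
\begin{equation}\label{e:DL}
\begin{cases}
2\alpha+\frac\alpha\beta\min\Big(2\gamma-2+2H_0,\ 2\gamma-1+\frac{\beta(1-2H)}\alpha,\ 0\Big)>3-4H, & \text{if }\beta<2,\\
\alpha\min(1+\gamma,2)>3-4H, & \text{if }\beta=2.
\end{cases}
\end{equation}
Then \eqref{e:fde} has a unique mild Skorohod solution, and for all $t\ge0$, $x\in\R$ and $p\ge2$,
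\begin{align}
\|u(t,x)\|_p&\le 2J_0(t)\exp\Big(C|\lambda|^{\frac2{2H_0\theta+1}}\,p^{\frac1{2H_0\theta+1}}\,t^{\frac{2H_0(\theta+1)}{2H_0\theta+1}}\Big),\label{e:up}\\
\|u(t,x)\|_p&\ge e^{-\kappa/2}J_0(t)\exp\Big(c|\lambda|^{\frac2{2H_0\theta+1}}\,t^{\frac{2H_0(\theta+1)}{2H_0\theta+1}}\Big).\label{e:low}
\end{align}
\end{theorem}

Since $J_0(t)\ge\mu_0$, this contains \cite[Theorem 3.2]{GSS}.

\begin{remark}\label{r:cond}
We use \eqref{e:DL} through the inequalities
\[
\text{(a)}\ \ m\alpha>3-4H,\qquad
\text{(b)}\ \ 2\beta+2\gamma-2-\tfrac{\beta(3-4H)}\alpha>-2H_0,\qquad
\text{(c)}\ \ \kappa>0.
\]
For $\beta<2$ they correspond to the third, first and second entries of the minimum. For $\beta=2$, condition \eqref{e:DL} is (a). It gives $2+2\gamma>2(3-4H)/\alpha>2(2-2H)/\alpha$, and hence (b) and (c). Note also that $\rho=\kappa/2+H_0-1/2>0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
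The case $t=0$ is trivial. Fix $t>0$ and $x\in\R$, and put $X=(|\lambda|t^\rho)^{2/\kappa}$. In Steps 1--3 we prove
\begin{equation}\label{e:key}
J_0(t)\Big(\frac{cX}n\Big)^{n\kappa/2}\le\|u_n(t,x)\|_2\le J_0(t)\Big(\frac{CX}n\Big)^{n\kappa/2},\qquad n\ge1.
\end{equation}

{\em Step 1. Scaling.} Fix $n\ge1$ and let $a=\mu_0/J_0(t)\in(0,1]$. For $T>0$ define a kernel $g_T$ by
\[
\cF g_T(\bs,\bxi)=\Big(a+(1-a)\frac{s_1}T\Big)\prod_{j=1}^nG(r_j,\eta_j)\,\one_{\Delta_n(T)}(\bs),
\]
where $\eta_j=\xi_1+\dots+\xi_j$ and $r_j=s_{j+1}-s_j$, with $\eta_0=s_0=0$ and $s_{n+1}=T$. Then $\cF f_n=\lambda^nJ_0(t)e^{-ix\eta_n}\cF g_t$. The factor $e^{-ix\eta_n}$ is symmetric in $\bxi$ and has modulus one, so it affects none of our norms. By \eqref{e:G},
\[
\cF g_T(T\bs,T^{-\beta/\alpha}\bxi)=T^{n(\beta+\gamma-1)}\cF g_1(\bs,\bxi).
\]
This substitution commutes with symmetrization. It multiplies $\Lambda_{H_0}(s-r)\ud s\,\ud r$ by $T^{2H_0}$ and $\mu(\ud\xi)$ by $T^{-\beta(2-2H)/\alpha}$. Therefore
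\begin{equation}\label{e:scale}
[g_T]=T^{n\rho}[g_1],\qquad \|I_n(g_T)\|_2=T^{n\rho}\|I_n(g_1)\|_2,
\end{equation}
all these quantities being finite by Step 2. So \eqref{e:key} amounts to
\[
c^nn^{-n\kappa/2}\le\|I_n(g_1)\|_2\le C^nn^{-n\kappa/2}.
\]

{\em Step 2. Upper bound for one chaos.} By \eqref{e:decay}, (a) and the substitution $\zeta=r^{\beta/\alpha}\eta$,
\[
w(r):=c_H\int_\R G(r,\eta)^2(1+|\eta|)^{2-4H}\ud\eta\le Cr^{2\beta+2\gamma-2-\beta/\alpha}\big(1+r^{-\beta/\alpha}\big)^{2-4H}.
\]
Hence $K:=\int_0^\infty e^{-r}w(r)^{1/(2H_0)}\ud r$ is finite by (b). Since $|\xi_j|\le(1+|\eta_{j-1}|)(1+|\eta_j|)$, we have
\[
\prod_{j=1}^n|\xi_j|^{1-2H}\le\prod_{j=1}^n(1+|\eta_j|)^{2-4H}.
\]
On $\Delta_n(T)$, the first factor of $\cF g_T$ lies in $[0,1]$ and $r_1+\dots+r_n<T$. Integrating in the variables $\eta_j$ and $r_j$, we get
\[
[g_T]^{1/H_0}\le\int_{\R_+^n}e^{T-r_1-\dots-r_n}\prod_{j=1}^nw(r_j)^{\frac1{2H_0}}\,\ud r_1\cdots\ud r_n=e^TK^n.
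\]
Take $T=n$. Then \eqref{e:scale} gives $[g_1]\le C^nn^{-n\rho}$, and Lemma \ref{l:norm}(i) gives
\[
\|I_n(g_1)\|_2\le C^n(n!)^{H_0-1/2}[g_1]\le C^nn^{n(H_0-1/2-\rho)}=C^nn^{-n\kappa/2}.
\]

{\em Step 3. Lower bound for one chaos.} Let
\[
A(T):=\int_{\Delta_n(T)}\int_{[-1,1]^n}\cF g_T(\bs,\bxi)\,\ud\bxi\,\ud\bs.
\]
We have $T=r_0+\dots+r_n$ and $aT+(1-a)s_1=r_0+a(r_1+\dots+r_n)$. Fubini's theorem applies because $|G(r,\eta)|\le Cr^{\beta+\gamma-1}$, and gives
\begin{align*}
\int_0^\infty Te^{-T}A(T)\,\ud T
&=\int_{[-1,1]^n}\int_{\R_+^{n+1}}\Big(r_0+a\sum_{i=1}^nr_i\Big)e^{-r_0}\prod_{j=1}^ne^{-r_j}G(r_j,\eta_j)\,\ud\mathbf r\,\ud\bxi\\
&\ge\int_{[-1,1]^n}\prod_{j=1}^n\frac1{1+\frac\nu2|\eta_j|^\alpha}\,\ud\bxi\ \ge\ \Big(1+\frac\nu2\Big)^{-n}.
\end{align*}
For the first inequality we evaluated the term with $r_0$ by \eqref{e:laplace}, and dropped the other $n$ terms, whose integrals in $\mathbf r$ are nonnegative by \eqref{e:laplace} and \eqref{e:deriv}. For the second we kept only those $\bxi$ for which all $\eta_j\in[0,1]$. They form a subset of $[-1,1]^n$ of volume one.

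On the other hand, put $k=\rho+1-H_0=(\kappa+1)/2$. Lemma \ref{l:norm}(ii) and \eqref{e:scale} give
\[
\sqrt{n!}\,|A(T)|\le C^nT^{nk}\|I_n(g_1)\|_2\le C^nn^{nk}e^{T/2}\|I_n(g_1)\|_2,
\]
where the last step is \eqref{e:elem} with $y=T/(2k)$. Integrating against $Te^{-T}\ud T$ and using $n!\ge(n/e)^n$, we obtain
\[
\|I_n(g_1)\|_2\ge c^n\sqrt{n!}\,n^{-nk}\ge c^nn^{-n\kappa/2}.
\]
This proves \eqref{e:key}.

{\em Step 4. The moment bounds.} By (M2), \eqref{e:key}, \eqref{e:elem} and (c), for $n\ge1$,
\[
\|u_n\|_p\le2^{-n}J_0(t)\Big(\frac{C(4p)^{1/\kappa}X}n\Big)^{n\kappa/2}\le2^{-n}J_0(t)\exp\big(Cp^{1/\kappa}X\big).
\]
So $u=\sum_{n\ge0}u_n$ converges in every $L^p(\Omega)$ and satisfies \eqref{e:up}. For \eqref{e:low}, one term suffices. Take $n=\lfloor cX/e\rfloor$, with $c$ as in \eqref{e:key}. Then, also when $n=0$,
\[
\|u\|_p\ge\|u\|_2\ge\|u_n\|_2\ge J_0(t)e^{n\kappa/2}\ge e^{-\kappa/2}J_0(t)\exp\Big(\frac{c\kappa X}{2e}\Big).
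\]

{\em Step 5. The equation.} This step is the usual one; compare \cite{HN,BJQ}. The field $u$ is adapted, since $f_n(\cdot,t,x)$ involves only times before $t$. By \eqref{e:fn},
\[
\lambda\one_{(0,t)}Y(t-\cdot,x-\cdot)\,u_{n-1}=I_{n-1}\big(f_n(\cdot,t,x)\big),\qquad n\ge1.
\]
These terms sum to the integrand of \eqref{e:mild} in $L^2(\Omega\times(0,t)\times\R)$. Indeed, the upper bound of Step 4 is uniform on $[0,t]\times\R$, and $Y\in L^2((0,t)\times\R)$ by \eqref{e:decay}, (a) and (c). The sum also converges in $L^2(\Omega;\cH)$: by Lemma \ref{l:norm}(i) and Step 2, the norm of the $n$th term in that space obeys the upper bound in \eqref{e:key}. The two limits agree, as one sees by taking Fourier transforms. Now (M3) gives \eqref{e:mild}.

Conversely, let $v$ be a solution, with chaos components $v_n$. By (M3), $v_0=J_0$ and $v_n(t,x)=\delta\big(\lambda\one_{(0,t)}Y(t-\cdot,x-\cdot)v_{n-1}\big)$. Hence $v_n=u_n$ for all $n$ by induction.
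\end{proof}

\begin{remark}[Comparison with the proof in \cite{GSS}]\label{r:compare}\hfill
\begin{enumerate}
\item There, the upper bound expands $\prod_j|\eta_j-\eta_{j-1}|^{1-2H}$ over $2^{n-1}$ multi-indices and evaluates a Dirichlet integral for each. Both bounds then use Stirling asymptotics for $\Gamma(an+b)$ and two-sided estimates of $\sum_nx^n/(n!)^a$. Here one finite integral $K$, the choice $T=n$ and \eqref{e:elem} replace all of this.
\item There, the lower bound needs $\int_\R G(r,\eta)G(s,\eta)\mu(\ud\eta)\ge0$ for all $r,s>0$. This is deduced from the positivity of Mittag-Leffler functions when $\beta\le1$, and from a trigonometric computation when $(\beta,\gamma)=(2,0)$. Other values of $(\beta,\gamma)$ are reached only for $H_0=1/2$, by a separate argument. Step 3 uses only the signs in \eqref{e:laplace} and \eqref{e:deriv}, and covers all cases at once.
\end{enumerate}
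\end{remark}

\begin{remark}[Symmetrization]\label{r:sym}
In the arXiv version of \cite{GSS}, the first display in Step 3 of the proof replaces $\|\tilde f_n\|_{\cH^{\otimes n}}$ by $\|f_n\|_{\cH^{\otimes n}}$. In general one has only $\|\tilde f_n\|\le\|f_n\|$, which is the wrong direction for a lower bound. The issue does not arise here, because $A(T)$ is the pairing of $g_T$ with a symmetric tensor.
\end{remark}

\appendix
\section{Two estimates for multiple Wiener integrals}\label{s:app}

Part (i) below is well known (see \cite[Lemma B.3]{BC}), and part (ii) is an instance of the Cauchy--Schwarz inequality. We prove both.

\begin{lemma}\label{l:norm}
Let $n\ge1$ and $T>0$. Let $f$ be a kernel with $[f]<\infty$ that vanishes for $\bs\notin\Delta_n(T)$. Then $f\in\cH^{\otimes n}$, and
\begin{enumerate}
\item[(i)] both $\|I_n(f)\|_2$ and $\|I_{n-1}(f)\|_{L^2(\Omega;\cH)}$ are at most $C^n(n!)^{H_0-1/2}[f]$;
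\item[(ii)] $\displaystyle\sqrt{n!}\,\bigg|\int_{\Delta_n(T)}\int_{[-1,1]^n}\cF f(\bs,\bxi)\,\ud\bxi\,\ud\bs\bigg|\le C^nT^{n(1-H_0)}\|I_n(f)\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\phi$ with values in a Hilbert space,
\[
\int_{\R_+^2}\langle\phi(s),\phi(r)\rangle\,\Lambda_{H_0}(s-r)\,\ud s\,\ud r\le C\Big(\int_0^\infty\|\phi(s)\|^{1/H_0}\ud s\Big)^{2H_0}.
\]
This is trivial for $H_0=1/2$. For $H_0>1/2$ it is the classical Hardy--Littlewood inequality (see \cite{MMV}) applied to the scalar function $\|\phi\|$. Using it in the variables $s_1,\dots,s_n$ in turn gives $\|g\|_{\cH^{\otimes n}}\le C^n[g]$, first for test functions $g$ and then, by density, whenever $[g]<\infty$. The $n!$ permuted copies of $f$ live on disjoint sets of times, so $[\tilde f]=(n!)^{H_0-1}[f]$. The first bound now follows from (M1). Symmetrizing only the first $n-1$ variables gives the second, even with $(n-1)!$ in place of $n!$.

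(ii) For a test function $\varphi$, let $\ell(\varphi)=\int_0^T\int_{-1}^1\cF\varphi(s,\xi)\,\ud\xi\,\ud s$. The Fourier transform of $\one_{[0,T]}$ is bounded by $\min(T,2/|\tau|)$. By Plancherel's theorem in time, the Cauchy--Schwarz inequality and \eqref{e:H},
\[
|\ell(\varphi)|^2\le C\|\varphi\|_\cH^2\int_\R\min\Big(T,\frac2{|\tau|}\Big)^2|\tau|^{2H_0-1}\ud\tau\int_{-1}^1|\xi|^{2H-1}\ud\xi\le CT^{2-2H_0}\|\varphi\|_\cH^2,
\]
since $H_0<1$ and $H>0$. So $\ell=\langle\cdot,h\rangle_\cH$ for some $h$ with $\|h\|_\cH\le CT^{1-H_0}$. The identity
\[
\langle g,h^{\otimes n}\rangle_{\cH^{\otimes n}}=\int_{[0,T]^n}\int_{[-1,1]^n}\cF g(\bs,\bxi)\,\ud\bxi\,\ud\bs
\]
holds for products of test functions. It extends to all $g$ with $[g]<\infty$, because both sides are continuous for $[\,\cdot\,]$, the right one by H\"older's inequality. Thus the integral in (ii) equals $\langle f,h^{\otimes n}\rangle=\langle\tilde f,h^{\otimes n}\rangle$. Its modulus is at most $\|\tilde f\|_{\cH^{\otimes n}}\|h\|_\cH^n$, and (M1) completes the proof.
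\end{proof}

\end{document}
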